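\documentclass[12pt]{amsart}

\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ch}{\widehat{\operatorname{ch}}_2}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
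\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\smallskip}

\title[Miyaoka's equality and volume growth]
{A short proof of the structure theorem\\ for Miyaoka's equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Iwai, Matsumura, and M\"uller
on minimal projective klt varieties with $3c_2=c_1^2$.
One argument covers all numerical dimensions.
Specifically, the equality yields an equivariant submersion from the orbifold universal cover
onto a complex ball, and a volume growth estimate shows that its monodromy group is discrete.
Abundance and the structure of the Iitaka fibration are then obtained together
from Bieberbach's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

The abundance conjecture asserts that the canonical divisor of a projective klt variety
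is semi-ample as soon as it is nef.
When the Chern classes are extremal, one can ask for more, namely for a description of the variety itself.
This paper concerns the extremal case of Miyaoka's inequality $3c_2\geq c_1^2$ \cite{Miy87}.
That case was studied for terminal threefolds in \cite{PW96},
for numerically trivial canonical divisors in \cite{GKP16, LT18},
and for manifolds with $c_2=0$ in \cite{IM22}.
Iwai, Matsumura, and M\"uller settled it in general, and our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1.2]{IMM24}}]\label{thm-main}
Let $X$ be a projective klt variety of dimension $n\geq 2$ such that $K_X$ is nef.

\smallskip
$(A)$ All ample divisors $H_1,\ldots,H_{n-2}$ on $X$ satisfy
\begin{equation}\label{eq-miyaoka}
\big(3\widehat{c}_2(\Omega_X^{[1]})-\widehat{c}_1(\Omega_X^{[1]})^2\big)H_1\cdots H_{n-2}\geq 0.
\end{equation}

$(B)$ If \eqref{eq-miyaoka} is an equality for one choice of the $H_i$,
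then $K_X$ is semi-ample and $\kappa(K_X)=\nu(K_X)\leq 2$.
Furthermore, $X$ has a smooth finite quasi-\'etale cover $X'$ which is
\begin{itemize}
\item[$(i)$] an abelian variety, if $\nu(K_X)=0$;
\item[$(ii)$] an abelian group scheme over a curve of genus at least two, if $\nu(K_X)=1$;
\item[$(iii)$] the product of an abelian variety and a smooth surface uniformized by the unit ball in $\C^2$, if $\nu(K_X)=2$.
\end{itemize}
\end{thm}

In \cite{IMM24}, each of the three cases has its own proof.
Case $(i)$ is quoted from \cite{LT18}.
In case $(ii)$, abundance comes from the theory of special varieties \cite{Cam04, PRT22}
and from \cite{LP18}. The singularities and multiple fibres are then removed by a study of
stratified orbifold fibre bundles, together with \cite{Kol93, Hor13}.
Case $(iii)$ rests on the classification of codimension two foliations with vanishing Chern classes \cite{PT13},
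which in turn uses Zuo's theorem on Shafarevich maps.
M\"uller \cite{Mul26} has since generalized case $(iii)$ to $\nu(K_X)\geq 2$,
using Shafarevich morphisms, Kawamata's work on the Iitaka conjecture, and the canonical bundle formula.
A proof of the abundance conjecture itself has been announced in \cite{OAI26}.

Our proof uses none of these theorems, and no known case of abundance.
Their place is taken by the following statement, which we prove by classical means.
Here $\B^r\subset\C^r$ is the unit ball and $\omega_{\B}$ is its Bergman form.

\begin{thm}\label{thm-discrete}
Let $M$ be a simply connected complex manifold, and let $\Gamma\subset\operatorname{Aut}(M)$
act properly discontinuously, so that $X=M/\Gamma$ is a compact K\"ahler orbifold.
Let $r\in\{1,2\}$, and let $P\colon M\to\B^r$ be a holomorphic submersion which is equivariant
for a representation $\rho\colon\Gamma\to\PU(r,1)$.
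Assume that the orbifold class $c_1(K_X)$ is a positive multiple of $[P^*\omega_{\B}]$.
Then, $P$ is a trivial $C^\infty$-fibre bundle and $\rho(\Gamma)$ is a cocompact lattice.
\end{thm}

The assumption on $c_1(K_X)$ is necessary, as the first projection of the bidisc shows
when $\Gamma$ is an irreducible cocompact lattice.

\subsection{Overview and outline of proofs}

We describe the three stages of the proof and the origin of the ideas in each of them.

In Section~\ref{sec-higgs}, we filter Simpson's Higgs sheaf $\Omega_X^{[1]}\oplus\cO_X$ with stable graded pieces.
One computation then gives both the inequality and its equality case.
It is a rearrangement of the argument of Miyaoka and Langer \cite{Miy87, Lan02}.
In the equality case, $X$ has only quotient singularities;
here we follow the idea of \cite{IMM24} and apply the Lipman--Zariski theorem on local covers.
This stage needs generic semipositivity and the theory of Higgs sheaves on klt varieties,
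which are also the starting point of \cite{IMM24}.
The first graded piece defines, as in \cite{Sim88}, a period map to the ball of dimension $\nu(K_X)$.
The important point is that this map is a submersion everywhere.

In Section~\ref{sec-discrete}, we prove Theorem~\ref{thm-discrete}, which is the main new step.
The Aubin--Yau theorem provides metrics with Ricci curvature at least $-1$ that shrink the fibres of $P$.
In the limit, the displacement of $\gamma\in\Gamma$ is controlled by $\rho(\gamma)$ alone.
If $\rho(\Gamma)$ were not discrete, then $\Gamma$ would grow faster than Bishop's inequality allows.
The use of Monge--Amp\`ere equations together with Milnor's growth argument \cite{Mil68}
is due to Demailly--Peternell--Schneider \cite{DPS93}, who treated nef anti-canonical bundles.
The free semigroups are produced by the method of Tits \cite{Tit72}.
The principle that slow growth of leaves restricts the closure of a transverse holonomy group
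appears in the work of Carri\`ere \cite{Car88}.

In Section~\ref{sec-proof}, the period map descends to an orbifold submersion from a cover of $X$ onto a ball quotient,
so there are no degenerate fibres to analyze.
The fibres are flat orbifolds, and a congruence subgroup of level three turns them into abelian varieties.
Abundance is read off at the very end.

\section{Preliminary results}\label{sec-pre}

\subsection{Notation and conventions}

All varieties are complex, and our terminology is that of \cite{KM98}.
A dominant morphism $p$ of normal varieties is \emph{quasi-\'etale} if it is quasi-finite and \'etale in codimension one.
We write $p^{[*]}$ for the reflexive pull-back.
The ball $\B^0$ is a point.
We use the following standard facts on a klt variety $X$ of dimension $n$.
\begin{itemize}
\item[(K1)] $X$ is Cohen--Macaulay and has quotient singularities outside a closed subset of codimension at least three.
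A variety that is quasi-\'etale over $X$ is klt (see \cite{KM98, GKKP11}).
\item[(K2)] Sections of $\Omega_X^{[1]}$ extend to any resolution. If $\Omega_X^{[1]}$ is locally free, then $X$ is smooth
\cite[Theorems~1.4 and~6.1]{GKKP11}.
\item[(K3)] $X$ has a finite quasi-\'etale cover $X'$ that is \emph{maximally quasi-\'etale},
which means that $X'_{\reg}$ and $X'$ have the same \'etale fundamental group \cite[Theorem~1.5]{GKP16}.
\item[(K4)] If $X$ is projective and $K_X$ is nef, then $c_1(\cQ)L_1\cdots L_{n-1}\geq0$
for all torsion-free quotients $\cQ$ of $\Omega_X^{[1]}$ and all nef divisors $L_i$.
This extension of Miyaoka's theorem is \cite[Theorem~1.3]{CP19},
applied to a log resolution with its reduced exceptional divisor.
\end{itemize}

A variety with quotient singularities is viewed as an orbifold through its smooth quasi-\'etale charts.
If it is projective, this orbifold is K\"ahler (see, for example, \cite{EGZ09}).
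The theorems of Aubin and Yau hold on a compact K\"ahler orbifold $(X,\omega)$ (see \cite{Fau19}):
for every volume form $dV$ there is a K\"ahler form $\omega+\ddbar\varphi$ with
$(\omega+\ddbar\varphi)^n=e^{\varphi}dV$,
and if $c_1(X)=0$ in $H^2(X,\R)$, there is a Ricci-flat K\"ahler metric.

\subsection{\texorpdfstring{$\Q$}{Q}-Chern classes and filtrations}

For the rest of this section, $X$ is a projective klt variety of dimension $n\geq2$,
and $\beta=H_1\cdots H_{n-2}$ is a product of ample $\Q$-divisors.
Let $S$ be a general complete intersection surface cut out by large multiples of the $H_i$.
It has quotient singularities, and up to a fixed positive factor, the products of $\Q$-Chern classes with $\beta$
are the orbifold Chern numbers of the restrictions to $S$ (see \cite[Section~3]{GKPT19}).
These products are multiplied by the degree under finite quasi-\'etale covers.
Since $S$ is $\Q$-factorial, the Hodge index theorem on $S$ applies to restrictions of Weil divisors.
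For a reflexive sheaf $\cG$ of rank $s$, we write $c_1=\widehat{c}_1$ and set
$$
\ch(\cG):=\tfrac12c_1(\cG)^2-\widehat{c}_2(\cG),\qquad
\widehat{\Delta}(\cG):=c_1(\cG)^2-2s\,\ch(\cG)=-\ch(\End\cG).
$$

\begin{lem}[{cf.\,\cite[Lemma~2.3]{Kaw92}, \cite[Lemma~9.9]{AD14}, \cite{IMM24}}]\label{lem-filtration}
Let $\cF$ be a reflexive sheaf with a filtration by saturated subsheaves,
and let $\cG_1,\ldots,\cG_l$ be the reflexive hulls of the graded pieces. Then
$$
\ch(\cF)\beta\leq\sum_i\ch(\cG_i)\beta.
$$
Assume that equality holds, and let $p\colon V\to X$ be quasi-\'etale with all $p^{[*]}\cG_i$ locally free.
Then, $p^{[*]}\cF$ is locally free, and its induced filtration is by subbundles with graded pieces $p^{[*]}\cG_i$.
\end{lem}

\begin{proof}
By induction, we may assume that $l=2$.
Outside a closed subset $B$ of codimension at least three, $X$ is an orbifold and our sheaves are orbifold vector bundles.
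On the charts we have an exact sequence
$$
0\to\cG_1\to\cF\to\cG_2\to\mathcal{T}\to0,
$$
where $\mathcal{T}$ is supported in codimension at least two.
The difference of the two sides of the inequality is the $\beta$-degree of the effective
codimension two orbifold cycle of $\mathcal{T}$. This proves the inequality.

If equality holds, this cycle is zero, so $\mathcal{T}=0$ after enlarging $B$.
The variety $V^\circ:=V\setminus p^{-1}(B)$ is locally a finite quotient of a chart, and taking invariants is exact.
Hence $0\to p^{[*]}\cG_1\to p^{[*]}\cF\to p^{[*]}\cG_2\to0$ is exact on $V^\circ$.
We may assume that $V$ is affine and that the outer terms are free.
Since $V$ is Cohen--Macaulay and $p^{-1}(B)$ has codimension at least three, we have $H^1(V^\circ,\cO)=0$.
Thus the sequence splits on $V^\circ$, and by reflexivity it is split exact on $V$.
\end{proof}

We also need slopes that depend on a small parameter.
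Let $\alpha$ be a product of $n-1$ divisors of the form $L+\varepsilon L'$, with $L$ and $L'$ nef $\Q$-Cartier divisors.
The slope $\mu_\alpha(\cF)=c_1(\cF)\alpha/\rk\cF$ is a polynomial in $\varepsilon$.
We order polynomials by their values at small $\varepsilon>0$, that is, lexicographically.

\begin{lem}\label{lem-slope}
Every non-empty family of non-zero subsheaves of a torsion-free sheaf has a member of largest slope.
If all slopes in the family are smaller than a polynomial $\mu\in\Q[\varepsilon]$,
then there is one $\varepsilon_0>0$ such that all these strict inequalities hold at each $\varepsilon\in(0,\varepsilon_0)$.
\end{lem}

\begin{proof}
The coefficients of the slopes are bounded above and have bounded denominators,
so we can maximize them one after another.
For the same reason, there are constants $c,C>0$ such that the first non-zero coefficient of each difference
$\mu_\alpha(\cF)-\mu$ is at most $-c$, and the later ones are at most $C$.
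\end{proof}

\subsection{Higgs sheaves}

A \emph{Higgs sheaf} $(\cG,\theta)$ on $X$ is a reflexive sheaf with a Higgs field on $X_{\reg}$.
Stability is tested on the subsheaves that are $\theta$-invariant on $X_{\reg}$.
We recall two general theorems and then combine them.

\begin{thm}\label{thm-BG}
Let $A$ be an ample $\Q$-divisor and let $(\cG,\theta)$ be a Higgs sheaf on $X$.
\begin{itemize}
\item[$(1)$] {\rm(\cite[Theorem~7.6]{Lan24})}
If $(\cG,\theta)$ is $A\beta$-semistable, then $\widehat{\Delta}(\cG)\beta\geq0$.
\item[$(2)$] {\rm(\cite[Theorem~5.1 and Proposition~3.17]{GKPT20})}
If $X$ is maximally quasi-\'etale, $(\cG,\theta)$ is $A^{n-1}$-stable, and
$c_1(\cG)A^{n-1}=\ch(\cG)A^{n-2}=0$, then $\cG$ is locally free and its rational Chern classes vanish.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem~1, Proposition~3.4, and Section~8]{Sim88}}]\label{thm-simpson}
Let $(\cG,\theta)$ be a Higgs bundle on a projective manifold which is stable for some ample class
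and satisfies $c_2(\End\cG)=0$.
Then, $\cG$ has a Hermitian metric $h$ such that $\nabla_h+\theta+\theta^*$ is projectively flat,
where $\nabla_h$ is the Chern connection.
If $\cG=\cG'\oplus\cG''$ with $\theta(\cG')\subset\cG''\otimes\Omega^1$ and $\theta(\cG'')=0$,
then the two summands can be taken orthogonal.
\end{thm}

\begin{prop}\label{prop-flat}
Assume that $X$ is maximally quasi-\'etale and that $A$ is an ample $\Q$-divisor.
Let $(\cG,\theta)$ be an $A^{n-1}$-stable Higgs sheaf of rank $s$ with $\widehat{\Delta}(\cG)A^{n-2}=0$.
\begin{itemize}
\item[$(1)$] $\End\cG$ is locally free with vanishing rational Chern classes.
\'Etale locally, $\cG\cong\cL^{\oplus s}$ for a reflexive sheaf $\cL$ of rank one.
\item[$(2)$] The vector bundle $\cG|_{X_{\reg}}$ has a metric as in Theorem~\ref{thm-simpson}.
\end{itemize}
\end{prop}

\begin{proof}
The restriction of $(\cG,\theta)$ to a general complete intersection curve of high degree is stable
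(\cite{Lan24}, cf.\,\cite[Theorem~5.22]{GKPT19}),
and tensor products of semistable Higgs bundles on a curve are semistable \cite[Corollary~3.8]{Sim92}.
Hence the Higgs sheaf $\mathcal{A}:=\End\cG$ is semistable of slope zero.
Let $\mathcal{J}$ be the reflexive hull of one of its Jordan--H\"older factors.
Theorem~\ref{thm-BG}\,(1) and the Hodge index theorem give
$$
2\rk(\mathcal{J})\,\ch(\mathcal{J})A^{n-2}\leq c_1(\mathcal{J})^2A^{n-2}\leq0 .
$$
Since $\ch(\mathcal{A})A^{n-2}=0$, equality holds in Lemma~\ref{lem-filtration} and every $\ch(\mathcal{J})A^{n-2}$ is zero.
By Theorem~\ref{thm-BG}\,(2) and Lemma~\ref{lem-filtration}, $\mathcal{A}$ is locally free with vanishing Chern classes.
The map of vector bundles $\mathcal{A}\otimes\mathcal{A}^{\rm op}\to\End\mathcal{A}$ is an isomorphism in codimension one, hence everywhere.
So $\mathcal{A}$ is an Azumaya algebra. \'Etale locally it is a matrix algebra, and the matrix units split its module $\cG$ as $\cL^{\oplus s}$.

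Let $\pi\colon Z\to X$ be a projective resolution that is an isomorphism over $X_{\reg}$.
Since $\pi^{[*]}\cL$ is invertible, $\pi^{[*]}\cG$ is a vector bundle with endomorphism bundle $\pi^*\mathcal{A}$.
The section $\theta$ of $\mathcal{A}\otimes\Omega_X^{[1]}$ extends to $Z$ by (K2).
The resulting Higgs bundle is $(\pi^*A)^{n-1}$-stable.
By Lemma~\ref{lem-slope}, it is stable for $\pi^*A+\varepsilon H_Z$, where $H_Z$ is ample and $\varepsilon>0$ is small.
We apply Theorem~\ref{thm-simpson} on $Z$ and restrict to $X_{\reg}$.
\end{proof}

\section{Stable filtrations of Simpson's Higgs sheaf}\label{sec-higgs}

In this section, we prove Theorem~\ref{thm-main}\,(A) and construct the period map in the case of equality.
Both are based on the following filtration.

\begin{setup}\label{setup}
Let $X$ be as in Theorem~\ref{thm-main}. Set $K:=K_X$ and $A:=K+\varepsilon H$, where $H$ is ample.
We take either $\beta=H_1\cdots H_{n-2}$ with fixed ample divisors $H_i$, or $\beta=A^{n-2}$.
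The first choice serves for (A), and the second for (B).

Consider $\cH:=\Omega_X^{[1]}\oplus\cO_X$ with the Higgs field $\theta(a,b)=(0,1)\otimes a$.
Contracting $\theta$ with vector fields, we see that the non-zero saturated invariant subsheaves of $\cH$
are the sheaves $\cE\oplus\cO_X$ with $\cE\subset\Omega_X^{[1]}$ saturated, possibly zero.
By Lemma~\ref{lem-slope}, we can choose one whose polynomial $A\beta$-slope is largest,
and whose rank is least subject to this condition.
We repeat this choice in the quotient, where the Higgs field is zero, and so on.
We obtain a filtration of $\cH$, and we denote the reflexive hulls of its graded pieces by
$$
\cG_1=\cE\oplus\cO_X,\ \cG_2,\ \ldots,\ \cG_l .
$$
Set $r_i:=\rk\cG_i$ and $D_i:=c_1(\cG_i)$, so that $\sum D_i=K$.
We fix a rational $\varepsilon>0$ so small that the following hold:
\begin{itemize}
\item[(a)] Each Higgs sheaf $\cG_i$ is $A\beta$-stable.
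\item[(b)] Both $D_iA\beta/r_i$ and $\mu_i:=D_iK\beta/r_i$ are non-increasing in $i$ and non-negative.
\end{itemize}
Indeed, (a) follows from Lemma~\ref{lem-slope}, and the polynomial $A\beta$-slopes are non-increasing by construction.
For either choice of $\beta$ and any divisor $D$, the polynomial $DK\beta$ arises from $DA\beta$
by deleting the last term, which does not involve $K$, and multiplying the other coefficients by positive constants independent of $D$.
This preserves weak lexicographic inequalities, so the $\mu_i$ are non-increasing as well.
Finally, the slopes of $\cG_l$ are non-negative by (K4).
\end{setup}

\subsection{Miyaoka's inequality}

The next proposition contains Theorem~\ref{thm-main}\,(A).

\begin{prop}\label{prop-inequality}
In Setup~\ref{setup}, set $d:=K^2\beta$. Then $3\widehat{c}_2(\Omega_X^{[1]})\beta\geq d$.
In the case of equality, we have the following$:$
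\begin{itemize}
\item[$(1)$] The filtration of $\cH$ attains equality in Lemma~\ref{lem-filtration}, and $\widehat{\Delta}(\cG_i)\beta=0$ for all $i$.
\item[$(2)$] There are $a_i\in\Q$ with $a_1>0$ such that $(D_i-a_iK)|_S\equiv0$.
\item[$(3)$] If $d>0$, then $\rk\cE=2$ and $a_1=1$.
\end{itemize}
\end{prop}

\begin{proof}
We omit $\beta$ from the notation. Lemma~\ref{lem-filtration} and Theorem~\ref{thm-BG}\,(1) yield
\begin{equation}\label{eq-chain}
d-2\widehat{c}_2(\Omega_X^{[1]})=2\,\ch(\cH)\leq\sum_i2\,\ch(\cG_i)\leq\sum_i\frac{D_i^2}{r_i}.
\end{equation}
We must bound the left-hand side by $d/3$. Note that $\sum r_i\mu_i=d$.

Assume first that $d=0$. Then $D_iK=0$ for all $i$ by (b).
If $KA>0$, then $K|_S$ is a non-zero isotropic class.
The Hodge index theorem gives $D_i^2\leq0$, with equality only if $D_i|_S\equiv a_iK|_S$ for some $a_i\in\Q$.
In that case $a_1>0$, because $D_1A>0$ by (b).
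If $KA=0$, then $K|_S\equiv0$, and $D_iA=0$ for all $i$ by (b).
Again $D_i^2\leq0$, with equality only if $D_i|_S\equiv0$, and we take $a_i=1$.
Together with \eqref{eq-chain}, this proves the proposition for $d=0$.

Assume now that $d>0$. Then $\mu_1>0$, so $r_1\geq2$. The Hodge index theorem and (b) give
\begin{equation}\label{eq-hodge}
\frac{D_i^2}{r_i}\leq\frac{r_i\mu_i^2}{d}\leq\frac{\mu_1}{d}\,r_i\mu_i .
\end{equation}
If $r_1=2$, then $\cE$ has rank one, so $D_1^2=2\,\ch(\cG_1)\leq D_1^2/2$, and hence $\ch(\cG_1)\leq0$.
Summing \eqref{eq-hodge} over $i\geq2$, we find
$$
2\,\ch(\cH)\leq\frac{\mu_1(d-2\mu_1)}{d}\leq\frac d8<\frac d3 .
$$
If $r_1\geq3$, we sum \eqref{eq-hodge} over all $i$ and find
$$
2\,\ch(\cH)\leq\mu_1\leq\frac{d}{r_1}\leq\frac d3 .
$$
Equality forces $r_1=3$ and $D_1K=d$, as well as equality in \eqref{eq-chain} and \eqref{eq-hodge}.
This gives (1), (2), and (3).
\end{proof}

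\subsection{Case of equality}

We now turn the numerical information into a period map.

\begin{prop}\label{prop-period}
Let $X$ be as in Theorem~\ref{thm-main}\,$(B)$, and assume that it is maximally quasi-\'etale.
Then $r:=\nu(K_X)\leq2$, and $X=M/\Gamma$, where $M$ is a simply connected complex manifold and
$\Gamma\subset\operatorname{Aut}(M)$ acts properly discontinuously and freely in codimension one.
Moreover, there is a holomorphic submersion $P\colon M\to\B^r$, equivariant for some $\rho\colon\Gamma\to\PU(r,1)$,
such that $\eta:=P^*\omega_{\B}$ and $\cQ:=\Omega^1_{M/\B^r}$ satisfy the following in $H^*(X,\R)$$:$
\begin{itemize}
\item[$(1)$] $c_1(K_X)$ is a positive multiple of $[\eta]$.
\item[$(2)$] $c_1(\cQ)\in\R[\eta]$ and $c_2(\cQ)\in\R[\eta]^2$. If $r=2$, then $c_1(\cQ)=0$.
\end{itemize}
\end{prop}

\begin{proof}
A linear form that is non-negative on the ample cone and vanishes at an ample class is zero.
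Changing one $H_i$ at a time, we deduce from (A) that \eqref{eq-miyaoka} is an equality for all ample $\Q$-divisors.
Thus the equality case of Proposition~\ref{prop-inequality} holds with $\beta=A^{n-2}$,
and Proposition~\ref{prop-flat} applies to every $\cG_i$.
For sufficiently divisible $m$, Theorem~\ref{thm-BG}\,(2) applies to the rank one sheaf $\cO_X(m(D_i-a_iK))$.
Hence $D_i$ is $\Q$-Cartier, and
\begin{equation}\label{eq-proportional}
c_1(D_i)=a_i\,c_1(K)\quad\text{in }H^2(X,\Q).
\end{equation}
Set $r:=\rk\cE$. We will see in Step~3 that $r=\nu(K_X)$.

\step{Step 1: $X$ is an orbifold.}
\'Etale locally, $\cG_i\cong\cL_i^{\oplus r_i}$, and $\cL_i$ is $\Q$-Cartier because $D_i$ is.
Taking index-one covers, we cover $X$ by quasi-\'etale maps $V\to X$ on which all $\cG_i$ become locally free.
By Lemma~\ref{lem-filtration}, $\Omega_V^{[1]}$ is locally free, so $V$ is smooth by (K2).
Thus $X$ is an orbifold.
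The same lemma shows that $\cE$ is an orbifold subbundle of $\Omega_X^1$,
and that the quotient is an iterated extension of $\cG_2,\ldots,\cG_l$.

Let $M$ be the orbifold universal cover of $X$, with deck group $\Gamma=\pi_1(X_{\reg})$.
The preimage $M^\circ\subset M$ of $X_{\reg}$ is the universal cover of $X_{\reg}$.

\step{Step 2: The period map on $M^\circ$.}
Let $h$ be the metric on $\cE\oplus\cO_X$ over $X_{\reg}$ given by Proposition~\ref{prop-flat}, with orthogonal summands.
The projectively flat connection $\nabla:=\nabla_h+\theta+\theta^*$ preserves the form $h|_{\cE}\oplus(-h|_{\cO_X})$ of signature $(r,1)$.
Let $\rho\colon\Gamma\to\PU(r,1)$ be its monodromy.
By parallel transport, the fibres of $\cE$ define a $\rho$-equivariant map $P$ from $M^\circ$
to the space of positive hyperplanes in $\C^{r,1}$, which is $\B^r$.
This map is holomorphic since $\nabla^{0,1}$ preserves $\cE$.
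Its differential is $\theta\colon T_{M^\circ}\to\mathcal{H}om(\cE,\cO)$, the transpose of the inclusion $\cE\subset\Omega^1$.
Therefore the differentials $dP_1,\ldots,dP_r$ of the coordinates of $P$ form a frame of $\cE$ on $M^\circ$.

\step{Step 3: $M$ is a manifold and $P$ is a submersion on $M$.}
For $i\geq2$, the bundle $\cG_i$ is projectively flat on $X_{\reg}$.
So it is isomorphic to $\mathcal{N}_i^{\oplus r_i}$ on $M^\circ$, for a line bundle $\mathcal{N}_i$.
A line bundle on $X$ with vanishing rational Chern class is flat on a resolution, hence trivial on $M^\circ$.
By \eqref{eq-proportional} and $a_1>0$, some positive power of $\mathcal{N}_i$ is therefore a power of $\det\cE$, which is trivial on $M^\circ$ by Step~2.
As $M^\circ$ is simply connected, $\mathcal{N}_i$ itself is trivial.

Thus $\cE,\cG_2,\ldots,\cG_l$ all have frames on $M^\circ$.
By Hartogs' theorem, these extend to invariant frames on every orbifold chart of $M$.
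An isotropy group of $M$ then acts unipotently on the cotangent space, and being finite, it is trivial.
Hence $M$ is a manifold.
The map $P$ extends to $M\to\B^r$ by Hartogs' theorem and the maximum principle,
and the $dP_j$ remain a frame of the subbundle $\cE\subset\Omega_M^1$.
So $P$ is a submersion and $\cE=P^*\Omega^1_{\B^r}$.

Now (1) follows from $c_1(\cE)=a_1c_1(K)$.
Since $\eta$ is semipositive of constant rank $r$, we get $r=\nu(K_X)$.
If $r\geq2$, then $d>0$, so $r=2$ and $c_1(\cQ)=0$ by Proposition~\ref{prop-inequality}\,(3).
The rest of (2) follows from \eqref{eq-proportional} and $c_2(\End\cG_i)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-discrete}}\label{sec-discrete}

This section is independent of the previous one. We begin with a lemma on dense subgroups.

\begin{lem}\label{lem-free}
Let $r\in\{1,2\}$, and let $\Lambda\subset\PU(r,1)$ be a finitely generated, torsion-free, dense subgroup.
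Then, some infinite subset of $\Lambda$ is relatively compact in $\PU(r,1)$ and freely generates a free semigroup.
\end{lem}

\begin{proof}
The elements having a simple eigenvalue with a negative eigenvector form a non-empty open set,
and each of them fixes a point of $\B^r$. Let $e\in\Lambda$ be such an element.
It lies in a compact subgroup and has infinite order.
So it is diagonalizable, and some ratio $\zeta$ of its eigenvalues is not a root of unity.
Take a finitely generated field over which $\Lambda$ is defined and $e$ is diagonalizable.
By \cite[Lemma~4.1]{Tit72}, this field embeds into a local field $k$ in which $|\zeta|\neq1$.
There are at most three eigenvalues.
Hence, after replacing $e$ with $e^{-1}$ if necessary, one of them is strictly larger in $k$ than all the others.
Let $p\in\mathbb{P}^r$ be its eigenline, and let $L$ be the hyperplane spanned by the other eigenvectors.
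Then $e^m\to p$ uniformly on compact subsets of $\mathbb{P}^r(k)\setminus L$.

Since $\Lambda$ is Zariski dense in $\operatorname{PGL}(r+1,\C)$, there is $g\in\Lambda$ with $gp\neq p$, $gp\notin L$, and $p\notin gL$.
Choose disjoint compact neighbourhoods $W_1$ of $p$ and $W_2$ of $gp$ in $\mathbb{P}^r(k)\setminus(L\cup gL)$.
For large $m$, the element $a:=e^m$ maps $W_1\cup W_2$ into $W_1$, and $b:=gag^{-1}$ maps it into $W_2$.
By ping-pong, $a$ and $b$ freely generate a free semigroup. So do the elements $a^jb$ for $j\geq1$.
They form a relatively compact set, because $a$ lies in a compact subgroup of $\PU(r,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-discrete}]
The group $\Gamma$ is finitely generated.
By Selberg's lemma, we may pass to a subgroup of finite index and assume that $\Lambda:=\rho(\Gamma)$ is torsion-free.
Set $n:=\dim M$, and identify forms on $X$ with invariant forms on $M$.
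Let $\omega$ be a K\"ahler form on $X$, and let $\eta$ be the positive multiple of $P^*\omega_{\B}$ that represents $2\pi c_1(K_X)$.

\step{Step 1: $P$ is a trivial fibre bundle, and $\Lambda$ is discrete or dense.}
Since $X$ is compact, $\omega$ is complete on $M$, and $\omega\leq C\eta$ on the vectors orthogonal to the fibres of $P$.
Hence paths in $\B^r$ lift horizontally along their whole length.
Lifting the segments issuing from one point of $P(M)$ gives a diffeomorphism $M\cong\B^r\times F$ over $\B^r$, where $F$ is connected.
In particular, $\Lambda$ acts cocompactly on $\B^r$.
If $r=n$, then $P$ is an isomorphism and we are done, so we assume that $r<n$.

By \cite[Sections~4.4 and~4.5]{CG74}, a subgroup of $\PU(r,1)$ is discrete or dense
unless it fixes a point of the closed ball or preserves a proper totally geodesic submanifold.
Cocompactness excludes such a submanifold and an interior fixed point,
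since the distance to either would be an unbounded invariant function.
If $\Lambda$ fixed a boundary point, it would preserve the associated Busemann function $\psi$ up to additive constants.
As $\ddbar\psi$ is a positive multiple of $\omega_{\B}$ and $P^*\overline{\partial}\psi$ would be invariant,
$\eta$ would be exact on $X$. This contradicts $\int_X\eta\wedge\omega^{n-1}>0$.

\step{Step 2: Metrics that shrink the fibres.}
Choose a volume form $dV$ on $X$ with $\ddbar\log dV=\eta$.
For $0<t\leq1$, the Aubin--Yau theorem gives a K\"ahler form $\omega_t=\eta+t\omega+\ddbar\varphi_t$ with $\omega_t^n=e^{\varphi_t}dV$. It satisfies
\begin{equation}\label{eq-ricci}
\Ric(\omega_t)=-\omega_t+t\omega\geq-\omega_t .
\end{equation}
Below, $C$ denotes various constants independent of $t$. Since $\eta^{r+1}=0$, Stokes' theorem gives
\begin{equation}\label{eq-mass}
\int_X\omega_t\wedge\omega^{n-1}\leq C,\qquad
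\int_X\omega_t\wedge\eta^r\wedge\omega^{n-r-1}\leq Ct .
\end{equation}

Let $d_t$ be the distance of $\omega_t$ on $M$, and let $U\Subset M$ be a small coordinate ball with Lebesgue measure of total mass one.
Set $\tau_t:=(\operatorname{tr}_\omega\omega_t)^{1/2}$. Joining points by segments, as in \cite{DPS93}, we obtain
\begin{align*}
\int_{U\times U}d_t(x,y)\,dx\,dy
&\leq C\int_0^1\!\!\int_{U\times U}\tau_t\big((1-s)x+sy\big)\,dx\,dy\,ds\\
&\leq C\int_U\tau_t\leq C .
\end{align*}
For the second inequality, change variables in $x$ when $s\leq1/2$ and in $y$ when $s\geq1/2$.
The third one follows from \eqref{eq-mass} and the Cauchy--Schwarz inequality.
We can therefore choose $x_t\in U$ such that $u_t:=d_t(x_t,\cdot)$ satisfies $\int_Uu_t\leq C$.

The function $u_t$ is $1$-Lipschitz for $d_t$, so $i\partial u_t\wedge\overline{\partial}u_t\leq\omega_t$ almost everywhere.
We wedge this inequality with $\omega^{n-1}$ and with $\eta^r\wedge\omega^{n-r-1}$.
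Since $P$ is a submersion, \eqref{eq-mass} shows that for every compact set $W\subset M$,
$$
\int_W|du_t|_\omega^2\,\omega^n\leq C_W,\qquad\int_W|d_Fu_t|_\omega^2\,\omega^n\leq C_W\,t,
$$
where $d_F$ is the differential along the fibres.
By the Poincar\'e inequality, $(u_t)$ is bounded in $W^{1,2}_{\rm loc}(M)$.
We fix a sequence $t\to0$ along which it converges weakly.
The limit is annihilated by $d_F$, and $F$ is connected.
So the limit equals $v\circ P$ for a function $v\geq0$ in $L^2_{\rm loc}(\B^r)$.

\step{Step 3: Bounded subsets of $\Lambda$ have bounded displacement.}
For $\gamma\in\Gamma$ and $y\in U$, we have
$$
d_t(x_t,\gamma x_t)\leq d_t(x_t,\gamma y)+d_t(\gamma y,\gamma x_t)=u_t(\gamma y)+u_t(y).
$$
We integrate over $y\in U$ and let $t\to0$ along our sequence.
The image under $P$ of the measure on $U$ has bounded density with respect to the invariant volume of $\B^r$. Hence
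$$
\limsup_{t\to0}d_t(x_t,\gamma x_t)\leq C\int_{\rho(\gamma)P(U)}v+C\int_{P(U)}v ,
$$
with $C$ independent of $\gamma$.
Thus, for each compact set $\Sigma\subset\PU(r,1)$, there is a constant $R$ such that
\begin{equation}\label{eq-displacement}
\limsup_{t\to0}d_t(x_t,\gamma x_t)<R\quad\text{for all }\gamma\in\rho^{-1}(\Sigma).
\end{equation}

\step{Step 4: Volume growth.}
Suppose that $\Lambda$ is dense.
By Lemma~\ref{lem-free}, there are $\gamma_1,\gamma_2,\ldots\in\Gamma$ that freely generate a free semigroup
and whose images lie in one compact set $\Sigma$. Let $R$ be as in \eqref{eq-displacement}.
Given any integer $q\geq1$, fix $t$ such that $d_t(x_t,\gamma_jx_t)<R$ for $j=1,\ldots,q$.
The $q^k$ words of length $k$ in $\gamma_1,\ldots,\gamma_q$ are distinct, and they move $x_t$ by at most $kR$.
The translates of the unit ball around $x_t$ by these words lie in the ball of radius $kR+1$.
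They overlap with multiplicity bounded independently of $k$, because the action is proper.
By \eqref{eq-ricci} and Bishop's inequality, a ball of radius $s$ has volume at most $Ce^{cs}$, where $c$ depends only on $n$.
Therefore $q^k\leq C_te^{ckR}$ for all $k$, which gives $q\leq e^{cR}$.
This is absurd, since $q$ is arbitrary.
By Step~1, $\Lambda$ is discrete and cocompact.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Part (A) was proved in Proposition~\ref{prop-inequality}. In this section, we complete the proof of part (B).

\begin{proof}[Proof of Theorem~\ref{thm-main}\,$(B)$]
A finite quasi-\'etale cover preserves the assumptions, and it does not affect $\kappa(K_X)$, $\nu(K_X)$, or the semi-ampleness of $K_X$.
By (K3), we may thus write $X=M/\Gamma$ as in Proposition~\ref{prop-period},
and we may then replace $\Gamma$ with any subgroup of finite index.
By Theorem~\ref{thm-discrete} and Selberg's lemma, we may assume that $\rho(\Gamma)$ is a torsion-free cocompact lattice,
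and the fibres $M_z:=P^{-1}(z)$ are connected and simply connected. For $r=0$, these statements are trivial.
The map $P$ descends to
$$
f\colon X\longrightarrow Y:=\B^r/\rho(\Gamma),
$$
where $Y$ is a projective manifold with ample canonical divisor.
The fibres of $f$ are the compact K\"ahler orbifolds $M_z/N$, where $N:=\ker\rho$.

\step{Step 1: After a finite quasi-\'etale cover, $f$ is a smooth family of abelian varieties.}
An element of $N$ that fixes $M_z$ pointwise has finite order and a unipotent differential along $M_z$, so it is trivial.
Thus $N$ acts faithfully on $M_z$.
Since $\eta$ vanishes on $M_z$, Proposition~\ref{prop-period}\,(2) shows that $M_z/N$ has $c_1=c_2=0$.
By Yau's theorem it has a Ricci-flat K\"ahler metric.
This metric is flat: in dimension at least two, $c_2$ computes the squared $L^2$-norm of its curvature.
Hence $M_z\cong\C^{n-r}$, and $N$ acts as a crystallographic group.

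By Bieberbach's theorem, the translations in $N$ form a lattice $T$ of finite index, and $N/T$ acts faithfully on $T$ by conjugation.
The elements of $T$ are exactly those with finitely many conjugates in $N$.
Therefore $T$ does not depend on $z$ and is normal in $\Gamma$.
We replace $\Gamma$ with the kernel of its conjugation action on $T/3T$.
By Minkowski's lemma, a finite subgroup of $\operatorname{GL}(T)$ injects into $\operatorname{GL}(T/3T)$, so we now have $N=T$.
Then $\Gamma$ acts freely on $M$, the variety $X$ is smooth,
and $f$ is a smooth projective morphism whose fibres $M_z/T$ are abelian varieties.

\step{Step 2: After a finite \'etale base change, $f$ is an abelian group scheme.}
A smooth projective family of abelian varieties with a section is an abelian group scheme \cite[Theorem~6.14]{MFK94}.
So it suffices to find an \'etale multisection, for which we recall a standard construction.
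Let $\cL$ be an ample line bundle on $X$.
For $x\in X$, let $\iota_x$ be the reflection $y\mapsto2x-y$ of the fibre through $x$.
These reflections form the inversion of the abelian group scheme $X\times_YX\to X$ whose zero section is the diagonal.
We thus get a morphism over $Y$,
$$
X\longrightarrow\operatorname{Pic}^0(X/Y),\qquad x\longmapsto\iota_x^*\cL\otimes\cL^{-1}.
$$
On each fibre, it is a translate of the isogeny $-2\phi_{\cL}$, where $\phi_{\cL}$ is the polarization defined by $\cL$.
Hence it is finite \'etale, and any component of the preimage of the zero section is an \'etale multisection.

\step{Step 3: Abundance and the three cases.}
We now have $K_X=f^*(K_Y+\lambda)$, where $\lambda:=\det f_*\Omega^1_{X/Y}$.
Restricting Proposition~\ref{prop-period}\,(1) to the zero section, we see that $K_Y+\lambda$ is numerically a positive multiple of $K_Y$, hence ample.
Therefore $K_X$ is semi-ample and $\kappa(K_X)=r=\nu(K_X)$.

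For $r=0$, the base $Y$ is a point, and for $r=1$, it is a curve of genus at least two. This proves $(i)$ and $(ii)$.
For $r=2$, Proposition~\ref{prop-period}\,(2) gives $c_1(\lambda)=0$.
The curvature of the Hodge metric on $\lambda$ is the pull-back of an invariant K\"ahler form on the Siegel upper half-space
under the classifying map of $f$.
Being semipositive and exact, it vanishes, so the classifying map is constant.
A polarized abelian variety has finitely many automorphisms,
so $f$ becomes a product after a further finite \'etale base change.
Its base is still a smooth quotient of $\B^2$, which proves $(iii)$.
\end{proof}

\end{document}
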